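\documentclass{lmcs}
\keywords{L\'evy-Prokhorov metric, behavioural distance, epsilon-bisimulation, discrete labelled Markov processes, greatest fixpoint}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\def\cA{\mathcal{A}}
\def\cD{\mathcal{D}}
\def\LP{\mathrm{LP}}
\renewcommand{\epsilon}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[$\epsilon$-Distance as a Fixpoint via Two Inequalities]{\texorpdfstring{$\epsilon$}{epsilon}-Distance as a Fixpoint via Two Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $\epsilon$-distance between two states of a probabilistic process is the infimum of the tolerances for which the states are approximately bisimilar. Desharnais and Sokolova proved that it is the greatest fixpoint of a functional built from the L\'evy-Prokhorov distance.

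We derive their theorem, for arbitrary sets of states and actions, from two inequalities, each checked in one paragraph from the definitions. The saving comes from reading a bisimulation off the image of a distance under the functional, rather than off the distance itself. One verification then gives both the extremality and the harder half of the fixpoint equation. The proof needs no auxiliary lemma, no fixpoint theorem, no largest bisimulation, and no monotonicity of the functional.

A separate short argument extends their iterative characterisation from finite to arbitrary state spaces.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Probabilistic bisimilarity~\cite{LS91} tells us when two states of a probabilistic system have the same behaviour. An arbitrarily small change of a transition probability can destroy it, which is why one would rather measure how far apart two behaviours are~\cite{GJS90}. The best known measure rests on the Kantorovich distance between distributions and can be presented as a greatest fixpoint~\cite{DGJP04,BW05,BSW08}. Desharnais, Laviolette and Tracol~\cite{DLT08} proposed a relational alternative. They allow an error of $\epsilon$ in each step of a bisimulation, and take the infimum of the errors needed to relate two states. The result is the $\epsilon$-distance $d^*$.

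Desharnais and Sokolova~\cite{DS26} brought the two styles together. Their main theorem says that $d^*$ is the greatest fixpoint, in the reversed pointwise order, of the functional $\Delta_\LP$ that compares transitions by the L\'evy-Prokhorov distance. After a lemma that exchanges a supremum with an infimum, their proof makes three verifications: that $\Delta_\LP(d^*)\le d^*$, that $d^*\le\Delta_\LP(d^*)$, and that $d^*\le d$ for every fixpoint $d$.

The result has since been placed in wider settings. Forster et al.~\cite{FSWKN26} generalise it to threshold-based distances on coalgebras, where the fixpoint is supplied by the Knaster-Tarski theorem. Azevedo de Amorim et al.~\cite[Section~6.3]{AKM26} relate the metric and the relational views in a fibrational framework, using closed balls and a finite state space.

Our purpose is to simplify the proof. We show that the theorem follows at once from
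\[
\Delta_\LP(d^*)\le d^*
\qquad\text{and}\qquad
\Delta_\LP(d)\le d\ \Longrightarrow\ d^*\le\Delta_\LP(d).
\]
The first statement is proved essentially as in~\cite{DS26}. For the second we make one change to an argument of that paper: where it uses the relation $d(s,t)<\epsilon$, we use the larger relation $\Delta_\LP(d)(s,t)<\epsilon$. Checking that this is an $\epsilon$-bisimulation takes no more work, and the conclusion improves from $d^*\le d$ to $d^*\le\Delta_\LP(d)$. At $d=d^*$ the former conclusion is empty, whereas the latter is the missing half of the fixpoint equation. The general idea of applying a functional once more to a postfixpoint is classical, and is found in Tarski's proof of his theorem~\cite{Tar55}. Our contribution is the observation that here it can be absorbed into a verification that has to be made anyway.

The main result is Theorem~\ref{thm:main}, and we compare its proof with the earlier ones right after it. We then treat the iterative characterisation of $d^*$. Numbered references to~\cite{DS26} are to the extended version, and our description of~\cite{FSWKN26} refers to the preprint.

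\section{The objects involved}\label{sec:objects}

For a set $S$, let $\cD S$ be the set of \emph{subdistributions} on $S$, the functions $\mu\colon S\to[0,1]$ of total sum at most $1$. For $X\subseteq S$ we put $\mu(X)=\sum_{x\in X}\mu(x)$, understood as the supremum of the finite partial sums. A discrete \emph{labelled Markov process} (LMP) with states $S$ and actions $\cA$ is a map $\tau\colon S\to(\cD S)^\cA$, and $\tau_a(s)$ stands for $\tau(s)(a)$. We fix one LMP throughout. Nothing is assumed about the sizes of $S$ and $\cA$, and supports may be infinite.

By a \emph{distance} we mean a pseudometric with values in $[0,1]$. Suprema are taken in $[0,1]$. We compute with the pointwise order $\le$. To keep the terminology of~\cite{DS26}, the words ``greatest'' and ``postfixpoint'' refer to the reversed order, in which $d\sqsubseteq d'$ means $d'\le d$. For a function $d\colon S\times S\to[0,1]$, a relation $R\subseteq S\times S$ and a set $X\subseteq S$, we write
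\begin{align*}
[d<\epsilon]&=\{(s,t)\mid d(s,t)<\epsilon\},\\
R(X)&=\{y\mid x\mathrel{R}y\text{ for some }x\in X\},\\
X^d_\epsilon&=\{y\mid d(x,y)<\epsilon\text{ for some }x\in X\}.
\end{align*}
The relation $[d\le\epsilon]$ is defined in the same way as $[d<\epsilon]$.

\subsection{\texorpdfstring{$\epsilon$}{epsilon}-Bisimulation and its distance}

\begin{definition}[\cite{DLT08}]\label{def:bisim}
Let $\epsilon\ge0$. A symmetric relation $R\subseteq S\times S$ is an \emph{$\epsilon$-bisimulation} if
\begin{equation}\label{eq:bisim}
\tau_a(s)(X)\le\tau_a(t)(R(X))+\epsilon
\qquad\text{for all }(s,t)\in R,\ a\in\cA,\ X\subseteq S.
\end{equation}
We write $s\sim_\epsilon t$ if some $\epsilon$-bisimulation contains $(s,t)$. The \emph{$\epsilon$-distance} is
\[
d^*(s,t)=\inf\{\epsilon\ge0\mid s\sim_\epsilon t\}.
\]
\end{definition}

Since $S\times S$ is a $1$-bisimulation, $d^*\le1$, and restricting $\epsilon$ to $[0,1]$ as in~\cite{DS26} gives the same function.

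We recall why $d^*$ is a distance. It is symmetric by definition, and it vanishes on the diagonal because the identity is a $0$-bisimulation. Let $R$ be an $\epsilon$-bisimulation and $Q$ a $\gamma$-bisimulation. If $s\mathrel{R}u\mathrel{Q}t$, two uses of~\eqref{eq:bisim} give $\tau_a(s)(X)\le\tau_a(t)(Q(R(X)))+\epsilon+\gamma$, and likewise with $R$ and $Q$ exchanged. The union of the two composites of $R$ and $Q$ is symmetric, so it is an $(\epsilon+\gamma)$-bisimulation. This gives the triangle inequality.

\section{The L\'evy-Prokhorov functional and its greatest fixpoint}\label{sec:LP}

\subsection{The distance on distributions}

\begin{definition}[\cite{Pro56,DS26}]\label{def:LP}
Let $d$ be a distance on $S$ and let $\mu,\nu\in\cD S$. A number $\epsilon\ge0$ is \emph{$d$-admissible} for $\mu$ and $\nu$ if
\[
\mu(X)\le\nu(X^d_\epsilon)+\epsilon
\quad\text{and}\quad
\nu(X)\le\mu(X^d_\epsilon)+\epsilon
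\qquad\text{for all }X\subseteq S.
\]
The \emph{L\'evy-Prokhorov distance} $\delta^d_\LP(\mu,\nu)$ is the infimum of these numbers.
\end{definition}

This is a distance on $\cD S$. Indeed, the definition is symmetric and $1$ is always admissible. Every $\epsilon>0$ is admissible when $\mu=\nu$, and the triangle inequality follows from $(X^d_\epsilon)^d_\gamma\subseteq X^d_{\epsilon+\gamma}$.

\subsection{The distance on LMPs}

\begin{definition}[\cite{DS26}]\label{def:Delta}
The functional $\Delta_\LP$ sends a distance $d$ on $S$ to the distance
\[
\Delta_\LP(d)(s,t)=\sup_{a\in\cA}\delta^d_\LP(\tau_a(s),\tau_a(t)).
\]
We call $d$ a \emph{postfixpoint} if $d\sqsubseteq\Delta_\LP(d)$, that is, if $\Delta_\LP(d)\le d$.
\end{definition}

The following statement contains the main result of~\cite{DS26}, which is Proposition~15 there, together with its companions Theorem~11 and Corollary~12.

\begin{theorem}\label{thm:main}
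The distance $d^*$ is a fixpoint of $\Delta_\LP$, and $d\sqsubseteq d^*$ for every postfixpoint $d$. In particular, $d^*$ is the greatest fixpoint. Moreover, for every postfixpoint $d$ and every $\epsilon>0$, both $[d<\epsilon]$ and $[\Delta_\LP(d)<\epsilon]$ are $\epsilon$-bisimulations.
\end{theorem}

\begin{proof}
We prove
\[
\text{(A)}\quad\Delta_\LP(d^*)\le d^*,
\qquad\qquad
\text{(B)}\quad d^*\le\Delta_\LP(d)\ \text{ for every postfixpoint }d.
\]
By (B), every postfixpoint $d$ satisfies $d^*\le\Delta_\LP(d)\le d$. By (A), we may put $d=d^*$ in this chain, and we get $\Delta_\LP(d^*)=d^*$. The claim about $\epsilon$-bisimulations is obtained on the way to (B).

\smallskip\noindent
(A) Let $d^*(s,t)<\epsilon$. Then $(s,t)$ lies in a $\gamma$-bisimulation $R$ for some $\gamma<\epsilon$. On $R$ we have $d^*\le\gamma<\epsilon$, so $R(X)\subseteq X^{d^*}_\epsilon$ for all $X\subseteq S$. Hence, for all $a\in\cA$,
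\[
\tau_a(s)(X)\le\tau_a(t)(R(X))+\gamma\le\tau_a(t)(X^{d^*}_\epsilon)+\epsilon.
\]
As $R$ is symmetric, the same holds with $s$ and $t$ exchanged. Thus $\Delta_\LP(d^*)(s,t)\le\epsilon$. Now let $\epsilon$ decrease to $d^*(s,t)$.

\smallskip\noindent
(B) Let $\epsilon>0$ and let $R$ be either of the symmetric relations $[d<\epsilon]$ and $[\Delta_\LP(d)<\epsilon]$. Since $\Delta_\LP(d)\le d$, we have $[d<\epsilon]\subseteq R\subseteq[\Delta_\LP(d)<\epsilon]$. Let $s\mathrel{R}t$ and $a\in\cA$. By the second inclusion, some $\gamma<\epsilon$ is $d$-admissible for $\tau_a(s)$ and $\tau_a(t)$. By the first, $X^d_\gamma\subseteq R(X)$ for all $X\subseteq S$. Hence
\[
\tau_a(s)(X)\le\tau_a(t)(X^d_\gamma)+\gamma\le\tau_a(t)(R(X))+\epsilon,
\]
and $R$ is an $\epsilon$-bisimulation. For $R=[\Delta_\LP(d)<\epsilon]$, this shows that $\Delta_\LP(d)(s,t)<\epsilon$ implies $d^*(s,t)\le\epsilon$. Now let $\epsilon$ decrease to $\Delta_\LP(d)(s,t)$.
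\end{proof}

The next example shows how much the two relations in (B) can differ.

\begin{example}
Take one action $a$, three states $s,t,u$, and $0<\gamma<\frac12$. Let $s$ move to $u$ with probability $1$, let $t$ move to $u$ with probability $1-\gamma$, and let there be no other transitions. The discrete distance $d$, equal to $1$ off the diagonal, is a postfixpoint. For $0<\epsilon\le1$ we have $X^d_\epsilon=X$, so
\[
\Delta_\LP(d)(s,t)=\gamma,\qquad
\Delta_\LP(d)(t,u)=1-\gamma,\qquad
\Delta_\LP(d)(s,u)=1.
\]
For $\gamma<\epsilon\le1-\gamma$, the relation $[d<\epsilon]$ is the identity, while $[\Delta_\LP(d)<\epsilon]$ also relates $s$ and $t$. Accordingly, $d^*\le d$ gives only $d^*(s,t)\le1$, whereas (B) gives $d^*(s,t)\le\gamma$. The latter bound is exact, as $X=\{u\}$ in~\eqref{eq:bisim} shows.
\end{example}

\subsubsection*{Comparison with the earlier proofs}

In~\cite{DS26}, step (A) appears as the second half of the proof of Proposition~15, and the case $R=[d<\epsilon]$ of (B) is Theorem~11. The remaining inequality $d^*\le\Delta_\LP(d^*)$ gets a proof of its own there. Lemma~10 first moves the quantifier over actions inside the infimum. Then the largest $\epsilon$-bisimulation is formed, the pair under consideration is adjoined to it, and the enlarged relation is checked to be an $\epsilon$-bisimulation. In the proof above, all of this is replaced by the substitution $d=d^*$. No exchange of supremum and infimum is needed, since the $\gamma$ of step (B) may depend on the action.

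The other known route begins with an abstract fixpoint. Forster et al.~\cite{FSWKN26} define their lifting on all $[0,1]$-valued relations and obtain a distance from its monotonicity and the Knaster-Tarski theorem. They then identify this distance with the threshold-based one. Their theorem covers many more types of systems, so we compare with the route specialised to LMPs rather than with their text. The shortest such specialisation that we know runs as follows.
\begin{enumerate}
\item Extend $\Delta_\LP$ to all symmetric functions $S\times S\to[0,1]$ and check that it is monotone.
\item Take its pointwise least fixpoint $m$, by the Knaster-Tarski theorem.
\item Check that $[m<\epsilon]$ is an $\epsilon$-bisimulation, so that $d^*\le m$.
\item For each $\epsilon$-bisimulation $R$ with $\epsilon\le 1$, check that the function equal to $\epsilon$ on $R$ and to $1$ elsewhere is a postfixpoint, so that $m\le d^*$.
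\end{enumerate}
Steps (3) and (4) require the same calculations as (B) and (A). Steps (1) and (2), and the auxiliary functions of step (4), have no counterpart in our proof. One could also show that $d^*$ is the greatest postfixpoint and conclude by Tarski's argument, which is the pattern of~\cite[Theorem~4.6]{BSW08} for the Kantorovich distance. That too needs both calculations, and monotonicity in addition.

\subsubsection*{Iteration on an arbitrary state space}

For finite $S$, Desharnais and Sokolova show that $d^*$ is the limit of the iterates of $\Delta_\LP$ on the zero distance $\mathbf 0$~\cite[Proposition~22]{DS26}. They establish Scott-continuity and apply Kleene's theorem. We can instead exhibit a bisimulation once more, and then $S$ need not be finite. The same argument shows that the infimum defining $d^*$ is attained. This is known for distance zero~\cite{DLT08} and for finitely branching systems~\cite[Section~3]{FSWKN26}. Both~\cite{DS26} and~\cite{FSWKN26} use that a decreasing sequence of finite sets stabilises. In its place we use the standard fact that a finite measure is continuous along decreasing sequences of sets.

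\begin{proposition}\label{prop:iteration}
For every LMP, the sequence $\Delta_\LP^n(\mathbf 0)$ increases pointwise to $d^*$. Moreover, for every $\epsilon\ge0$, we have $d^*(s,t)\le\epsilon$ if and only if $s\sim_\epsilon t$.
\end{proposition}

\begin{proof}
If $d\le d'$, then $X^{d'}_\epsilon\subseteq X^d_\epsilon$, so every $d'$-admissible number is $d$-admissible and $\Delta_\LP(d)\le\Delta_\LP(d')$. By induction and (A), the distances $d_n=\Delta_\LP^n(\mathbf 0)$ therefore increase to a symmetric function $d_\infty\le d^*$.

Fix $\epsilon\ge0$. We show that $R=[d_\infty\le\epsilon]$ is an $\epsilon$-bisimulation. Let $s\mathrel{R}t$, let $a\in\cA$, and let $X\subseteq S$ be finite. For $n\ge1$ put $\epsilon_n=\epsilon+1/n$ and $Y_n=X^{d_n}_{\epsilon_n}$. Since $\Delta_\LP(d_n)(s,t)=d_{n+1}(s,t)<\epsilon_n$, some number below $\epsilon_n$ is $d_n$-admissible for $\tau_a(s)$ and $\tau_a(t)$. Hence
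\[
\tau_a(s)(X)\le\tau_a(t)(Y_n)+\epsilon_n.
\]
The sets $Y_n$ decrease. If $y$ lies in all of them, then, $X$ being finite, a single $x\in X$ satisfies $d_n(x,y)<\epsilon_n$ for infinitely many $n$, and so $d_\infty(x,y)\le\epsilon$. Thus $\bigcap_nY_n\subseteq R(X)$, and letting $n\to\infty$ gives $\tau_a(s)(X)\le\tau_a(t)(R(X))+\epsilon$. For an arbitrary $X$, take the supremum over its finite subsets. So $R$ is an $\epsilon$-bisimulation.

Choosing $\epsilon=d_\infty(s,t)$ now gives $d^*(s,t)\le d_\infty(s,t)$, whence $d_\infty=d^*$. Consequently $[d^*\le\epsilon]$ is an $\epsilon$-bisimulation, and $d^*(s,t)\le\epsilon$ implies $s\sim_\epsilon t$. The converse holds by the definition of $d^*$.
\end{proof}

In particular, if $d$ is a postfixpoint and $d(s,t)=0$, then $d^*(s,t)=0$ by Theorem~\ref{thm:main}, so $s\sim_0t$, that is, $s$ and $t$ are bisimilar. This recovers~\cite[Proposition~16]{DS26}.

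\section{Concluding remarks}\label{sec:conc}

The fixpoint theorem of Desharnais and Sokolova comes down to one passage from bisimulations to admissible numbers and one passage back. When the return passage is made with the relation $[\Delta_\LP(d)<\epsilon]$, nothing further has to be proved. Both passages use only that $\tau_a(s)(X)$ grows with $X$, in agreement with the generalisation to monotone modalities in~\cite{FSWKN26}. Countable additivity and discreteness are first needed in Proposition~\ref{prop:iteration}, on which the main theorem does not depend.

\begin{thebibliography}{FSWKN26}

\bibitem[AKM26]{AKM26}
P.~H. Azevedo de Amorim, M.~Kori, and K.~Muroya.
A framework for coalgebraic reward-sensitive bisimulation (extended version).
arXiv:2604.01103, 2026.

\bibitem[BSW08]{BSW08}
F.~van Breugel, B.~Sharma, and J.~Worrell.
Approximating a behavioural pseudometric without discount for probabilistic systems.
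\emph{Logical Methods in Computer Science}, 4(2), 2008.

\bibitem[BW05]{BW05}
F.~van Breugel and J.~Worrell.
A behavioural pseudometric for probabilistic transition systems.
\emph{Theoretical Computer Science}, 331(1):115--142, 2005.

\bibitem[DGJP04]{DGJP04}
J.~Desharnais, V.~Gupta, R.~Jagadeesan, and P.~Panangaden.
Metrics for labelled Markov processes.
\emph{Theoretical Computer Science}, 318(3):323--354, 2004.

\bibitem[DLT08]{DLT08}
J.~Desharnais, F.~Laviolette, and M.~Tracol.
Approximate analysis of probabilistic processes: logic, simulation and games.
In \emph{QEST 2008}, pages 264--273. IEEE, 2008.

\bibitem[DS26]{DS26}
J.~Desharnais and A.~Sokolova.
$\epsilon$-Distance via L\'evy-Prokhorov lifting.
In \emph{CSL 2026}, LIPIcs 363, article 26, 2026.
Extended version: arXiv:2507.10732.

\bibitem[FSWKN26]{FSWKN26}
J.~Forster, L.~Schr\"oder, P.~Wild, B.~K\"onig, and P.~Nora.
Threshold-based behavioural distances.
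In \emph{CONCUR 2026}, LIPIcs 391, article 35, 2026.
Preprint: \emph{Computing distinguishing formulae for threshold-based behavioural distances}, arXiv:2602.12084.

\bibitem[GJS90]{GJS90}
A.~Giacalone, C.-C. Jou, and S.~A. Smolka.
Algebraic reasoning for probabilistic concurrent systems.
In \emph{Programming Concepts and Methods}, pages 443--458. North-Holland, 1990.

\bibitem[LS91]{LS91}
K.~G. Larsen and A.~Skou.
Bisimulation through probabilistic testing.
\emph{Information and Computation}, 94(1):1--28, 1991.

\bibitem[Pro56]{Pro56}
Yu.~V. Prokhorov.
Convergence of random processes and limit theorems in probability theory.
\emph{Theory of Probability and Its Applications}, 1(2):157--214, 1956.

\bibitem[Tar55]{Tar55}
A.~Tarski.
A lattice-theoretical fixpoint theorem and its applications.
\emph{Pacific Journal of Mathematics}, 5(2):285--309, 1955.

\end{thebibliography}

\end{document}
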